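\documentclass[aps,pra,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Mott Gap of Cold Atoms in a Triangular Optical Lattice:\\ Bounds from Singlet Monogamy and Frustration}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that the half-filled Hubbard model on the triangular lattice has a charge gap larger than $\sqrt{U(U-24t)}$ for all $U\ge24t$, uniformly in the system size. The best previous theorem requires $U>28.97t$ and gives a smaller gap at every $U$. Our proof sums doublon--hole world lines as operators, which lets us use the fact that a spin cannot form singlets with all its neighbors. We also determine the large-$U$ gap through order $t$ in terms of the energy of one hole at $U=\infty$, and show that frustration raises it by at least $3t/4$ above the unfrustrated value $U-12t$. We give the corresponding optical lattice parameters.
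\end{abstract}

\maketitle

\section{Introduction}

How strong a repulsion is needed to stop the motion of charge is a basic question about correlated fermions. Cold atoms in optical lattices allow it to be studied with tunable parameters \cite{Jordens,Schneider}, also in the triangular geometry \cite{Xu}. There, frustration makes the spin state hard to determine, so one wants a criterion for the Mott insulator that does not depend on it.

Most work on the triangular lattice is numerical. Chen, Wu, Tao and Liu \cite{Chen} used the dynamical cluster approximation with a quantum Monte Carlo solver. They found a gap above $U/t=10.6$, $11.6$ and $13.7$ at $T/t=0.25$, $0.5$ and $1.25$. Density matrix renormalization puts the end of the zero-temperature metal near $U=8t$ \cite{Shirakawa,Szasz}. These calculations use finite clusters or cylinders and do not prove a gap. The first proof, valid on any graph, was given very recently by Grover \cite{Grover}. On the triangular lattice his bound on the charge gap is
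\begin{equation}\label{grover}
\Delta\ge\sqrt{(U-12t)^2-288t^2},\qquad U>12(1+\sqrt2)\,t\approx28.97t .
\end{equation}
He singles out one doublon--hole world line, following a winding argument for bosons \cite{ALSSY} (see also \cite{FFU}), and bounds each line by a product of norms. Every pair creation then receives the amplitude $\sqrt2\,t$ of a perfect singlet, and the hopping signs are lost.

In this paper we start from the same world line, but sum over its positions before taking norms. We can then use the monogamy of singlets, the exclusion between parts of the line, and the exchange energy lost at the sites it occupies. The result is
\begin{equation}\label{main}
\Delta>\sqrt{(U-12t)^2-144t^2}=\sqrt{U(U-24t)},\qquad U\ge24t ,
\end{equation}
which halves the pair term in Eq.~(\ref{grover}). The method can also keep the hopping signs. This gives matching upper and lower bounds through order $t$ at large $U$, an order at which Eq.~(\ref{grover}) is not sharp. All constants can be checked by hand.

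\section{Frustrated Lattice Model}

Let $\mathbb T$ be the $L\times L$ triangular lattice with periodic boundary conditions, $L\ge8$, and let $\Lambda$ be any nonempty set of its sites. This includes all finite open clusters. The Hamiltonian is
\begin{equation}
H=H_t+U\sum_{x\in\Lambda}n_{x\uparrow}n_{x\downarrow},\qquad
H_t=-t\sum_{\langle xy\rangle\subset\Lambda}(b_{xy}+b_{yx}),\qquad
b_{xy}=\sum_\sigma c^\dagger_{x\sigma}c_{y\sigma},
\end{equation}
with $t>0$. In all derivations $t=1$ and $U\ge24$. If $E(N)$ is the lowest energy with $N$ atoms, the charge gap is
\begin{equation}
\Delta=E(|\Lambda|+1)+E(|\Lambda|-1)-2E(|\Lambda|).
\end{equation}

Put $Q=N-|\Lambda|$ and $K=H-\mu Q$, and let $E_0(\Lambda)$ be the lowest eigenvalue of $K$ over all $N$. A singly occupied site has on-site energy zero in $K$. A doubly occupied site (doublon) has energy $u_+=U-\mu$, and an empty site (hole) has energy $u_-=\mu$. Let $P_{yz}$ project on the states in which $y$ and $z$ are singly occupied and form a singlet. We set $P_{yz}=0$ if either site lies outside $\Lambda$.

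Let $-w_d$ be the lowest eigenvalue of $H_t$ on $\mathbb T$, projected on the states with one doublon and no hole. Define $-w_h$ in the same way for one hole and no doublon. The projected operators are traceless, so $w_d,w_h\ge0$.

For functions on $\mathbb T$, $*$ is convolution, $\|\cdot\|$ is the $\ell^1$ norm and $\delta$ is the indicator of the origin. The letter $e$ runs over the six unit lattice vectors. Their indicator function is $A$, with convolution powers $A^n$. We write $s_+=\max(s,0)$ and
\begin{equation}
j=\frac1{U+4}.
\end{equation}

\section{Analytical Method: Marked Line + Monogamy}

The method has five steps.

\subsection*{1) Evolution of one marked line}

Expand $e^{-\beta K}$ in powers of the hopping, and insert projectors on the occupation numbers $n_x$ between the hops. The series converges absolutely. We call its terms histories. They are operators, since the spins are not resolved.

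Each hop moves a doublon, moves a hole, creates a doublon--hole pair, or annihilates one. As in Refs.~\cite{FFU,Grover}, orient doublons forward and holes backward in imaginary time. A history then consists of disjoint oriented curves, which are closed or have their ends at times $0$ and $\beta$. At time $0$, curves start at doublons and end at holes. So $Q$ is the number of curves running from $0$ to $\beta$ minus the number running from $\beta$ to $0$, and
\begin{equation}\label{identity}
Qe^{-\beta K}=W_+-W_- .
\end{equation}
Here $W_+$ ($W_-$) is the sum over histories with one marked curve of the first (second) kind. We describe $W_+$. For $W_-$, exchange doublons and holes.

At a given time, list the sites of the marked curve in the order in which the curve visits them:
\begin{equation}
C=(x_0,x_1,\dots,x_{2n}).
\end{equation}
The sites are distinct. Even positions hold doublons and odd positions hold holes. The sites $x_{2i},x_{2i+1}$ are joined through later times and form a \emph{future arc}. The sites $x_{2i-1},x_{2i}$ form a \emph{past arc}. Let $\Pi_C$ project on these occupations, and let $\mathcal H_C$ be its range.

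We define an operator $\mathcal L$ on $\bigoplus_C\mathcal H_C$. Its diagonal blocks are $-K_C$, where
\begin{equation}
K_C=\P_C K\Pi_C=nU+u_\pm+K_{\Lambda\setminus C},\qquad \P_C\equiv\Pi_C ,
\end{equation}
with $u_\pm$ for $W_\pm$. Here $K_{\Lambda\setminus C}$ is the full Hubbard operator of the unmarked sites. The other blocks are $M=\Pi_{C'}b\,\Pi_C$, with $b$ the appropriate hop, for the following moves $C\to C'$.
\begin{itemize}
\item \emph{Motion:} one $x_i$ is replaced by a neighbor in $\Lambda\setminus C$. Here $\|M\|\le1$.
\item \emph{Creation:} two neighboring sites $y,z\in\Lambda\setminus C$ are inserted just after an even position. Here $M^\dagger M=2P_{yz}$.
\item \emph{Annihilation:} a future arc whose sites $y,z$ are neighbors is deleted. Here $MM^\dagger=2P_{yz}$.
\end{itemize}
The last two formulas hold because $b_{zy}$ annihilates the triplets on $y,z$ and maps the singlet to a vector of norm $\sqrt2$.

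Sequences of moves from $n=0$ to $n=0$ correspond one to one to marked curves. Indeed, a local minimum in time of a curve adds two crossings after a forward crossing, and a local maximum removes a forward crossing and its successor. Conversely, induction on the moves shows that the marked part below any time consists of a piece from time $0$ to $x_0$ and one piece for each past arc. Annihilation joins consecutive pieces in their listed order, so a single curve remains at the end. The Dyson expansion of $e^{\beta\mathcal L}$ therefore gives
\begin{equation}\label{lift}
W_\pm=\sum_{x,x'\in\Lambda}\big(e^{\beta\mathcal L}\big)_{(x'),(x)}\,\Pi_{(x)} .
\end{equation}

\subsection*{2) Energy cost of a marked site}

\noindent\textbf{Lemma 1.} \emph{If $x\notin X$ has $\nu$ neighbors in $X\subset\mathbb T$, then $E_0(X\cup\{x\})\le E_0(X)-\nu j$.}

\smallskip\noindent\emph{Proof.} Let $\psi$ be a normalized ground state on $X$ with definite particle number, and put $g=E_0(X)-E_0(X\cup\{x\})$. The trial states $\Psi_\sigma=c^\dagger_{x\sigma}\psi$ show that $g\ge0$, so assume $\nu\ge1$. Let $\Psi'_\sigma=H_x\Psi_\sigma$, where $H_x$ is the hopping between $x$ and $X$. All these states have the same $Q$, so we may compute their energy differences at $\mu=U/2$.

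Let $\phi_\sigma=\nu^{-1/2}\sum_yc_{y\sigma}$, summed over the $\nu$ neighbors. Up to signs, $\Psi'_\sigma/\sqrt\nu$ is the sum of $\phi_{-\sigma}\psi$ with $x$ doubly occupied and $\phi^\dagger_\sigma\psi$ with $x$ empty. Hence $\sum_\sigma\|\Psi'_\sigma\|^2=2\nu$ and
\begin{equation}\label{excited}
\sum_\sigma\langle\Psi'_\sigma,[K_{X\cup\{x\}}-E_0(X)]\Psi'_\sigma\rangle
=\nu\sum_\sigma\Big[\frac U2+\langle\phi^\dagger_\sigma J_\sigma-\phi_\sigma J_\sigma^\dagger\rangle_\psi\Big],
\end{equation}
where $J_\sigma=[K_X,\phi_\sigma]$. For any $J$, the Cauchy--Schwarz inequality gives $|\langle\phi^\dagger J-\phi J^\dagger\rangle|\le\langle\{J^\dagger,J\}\rangle^{1/2}$. We apply this to the two parts of $J_\sigma$.

The interaction part is $-\frac U2\nu^{-1/2}\sum_y(2n_{y,-\sigma}-1)c_{y\sigma}$, with anticommutator $U^2/4$. The hopping part has anticommutator $\nu^{-1}\sum_{y,y'}N_{yy'}$, where $N_{yy'}$ counts the common neighbors of $y$ and $y'$ in $X$. Since $x\notin X$, each row sum is at most $5+1+1+1+1+0=9$. So Eq.~(\ref{excited}) is at most $2\nu(U+3)$.

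The variational principle for $\Psi_\sigma-\lambda\Psi'_\sigma$, summed over $\sigma$, now yields
\begin{equation}
g\ge2\lambda\nu-\lambda^2\nu(U+3+g).
\end{equation}
The best $\lambda$ gives $g\ge\nu/(U+3+g)$. This proves the claim if $g\le1$, and otherwise $g>1>6j$. $\square$

\subsection*{3) Monogamy of singlets}

The next lemma is a form of the star bound \cite{Anderson}. Its weighted and matching versions are known from work on Heisenberg Hamiltonians \cite{AGM,LeeParekh}.

\smallskip\noindent\textbf{Lemma 2.} \emph{For bond weights $a_{yz}\ge0$ and site weights $v_y\ge0$,}
\begin{equation}\label{cover}
2\sum_{\langle yz\rangle}a_{yz}P_{yz}\le\sum_{\langle yz\rangle}a_{yz}+\sum_yv_y+\sum_{\langle yz\rangle}(a_{yz}-v_y-v_z)_+ .
\end{equation}

\noindent\emph{Proof.} Consider a spin $y$ and $\nu$ other spins with total spin $\mathbf S$. Addition of angular momenta gives
\begin{equation}\label{star}
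2\sum_zP_{yz}=\frac\nu2-2\,\mathbf S_y\cdot\mathbf S\le\nu+1 .
\end{equation}
The upper bound also holds if some of the sites are not singly occupied. In any state, the numbers $\xi_{yz}=(2\langle P_{yz}\rangle-1)_+$ therefore obey $\sum_z\xi_{yz}\le1$. Now use $2\langle P_{yz}\rangle\le1+\xi_{yz}$, and insert $a_{yz}\le v_y+v_z+(a_{yz}-v_y-v_z)_+$ in $\sum a_{yz}\xi_{yz}$. $\square$

\smallskip
We shall give an arc with displacement $r$ a weight $\kappa(r)\ge0$, where $\kappa(0)=0$. Let $p_e(y)=(\kappa(y+e)-\kappa(y))_+$ if $y,y+e\neq0$, and $p_e(y)=0$ otherwise. Put
\begin{equation}
\kappa_*=\sum_e\kappa(e),\qquad \Gamma(r)=\sum_e(p_e*p_e)(r-e).
\end{equation}
For $r\ne0$ we claim that
\begin{equation}\label{Phi}
2{\sum_{y,z}}'\kappa(y)\kappa(r-z)P_{yz}\le\Phi(r):=\big[(A+\delta)*\kappa*\kappa+\Gamma\big](r)-2\kappa_*\kappa(r)+A(r)\kappa(r)^2 ,
\end{equation}
where the sum is over ordered neighboring pairs with $y,z\notin\{0,r\}$.

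To see this, write $f_y=\kappa(y)$ and $g_y=\kappa(r-y)$. Apply Lemma 2 to the allowed bonds, with $a_{yz}=f_yg_z+f_zg_y$ and $v_y=f_yg_y$. Removing the terms with $z=0$ or $y=r$ gives
\begin{equation}
\sum a_{yz}=(A*\kappa*\kappa)(r)-2\kappa_*\kappa(r)+A(r)\kappa(r)^2 .
\end{equation}
Next, $\sum v_y=(\kappa*\kappa)(r)$. Finally $a_{yz}-v_y-v_z=(f_z-f_y)(g_y-g_z)$. Orienting each bond towards increasing $f$ shows that the positive parts sum to $\Gamma(r)$. This proves Eq.~(\ref{Phi}).

For slowly varying $\kappa$, a bond-by-bond estimate would give about $12\,\kappa*\kappa$. Equation (\ref{Phi}) gives about $7\,\kappa*\kappa$.

\subsection*{4) Decay of the marked line}

Call $\kappa$ \emph{admissible with constant} $\Theta$ if
\begin{equation}\label{adm}
A(r)+2(A*\kappa)(r)+\Phi(r)\le\Theta\,\kappa(r)\qquad\text{for all }r\ne0 .
\end{equation}
Since $\Phi\ge0$, such a weight is positive away from the origin, and
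\begin{equation}\label{harnack}
\kappa(r+e)/\kappa(r)\ge2/\Theta\qquad(r,\,r+e\ne0).
\end{equation}

\noindent\textbf{Proposition.} \emph{Let $\kappa$ be admissible with $2\le\Theta\le U+12j$, and let $w=6+7\|\kappa\|-\kappa_*-6j$. Then}
\begin{equation}\label{decay}
\|W_\pm\|\le|\Lambda|\,e^{-\beta[E_0(\Lambda)+u_\pm-w]} .
\end{equation}
\emph{If $\Lambda=\mathbb T$ and $\Theta\le U+12j-6$, the first term $6$ in $w$ may be replaced by $w_d$ for $W_+$ and by $w_h$ for $W_-$.}

\smallskip\noindent\emph{Proof.} Let $\alpha_C$ be the product of $\kappa(x_{i+1}-x_i)$ over the future arcs of $C$, and $\gamma_C$ the same product over its past arcs. Equip $\bigoplus_C\mathcal H_C$ with the squared norm $\sum_C(\alpha_C/\gamma_C)\|\Psi_C\|^2$. The weights equal one for $n=0$.

Write the block of a move $C\to C'$ as $M=M_2^\dagger M_1$. We take $M_1=1$ for annihilation and $M_2=1$ otherwise. Then
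\begin{equation}
2\frac{\alpha_{C'}}{\gamma_{C'}}\,\mathrm{Re}\langle\Psi_{C'},M\Psi_C\rangle\le
\frac{\alpha_C}{\gamma_C}\,\frac{\alpha_{C'}}{\alpha_C}\|M_1\Psi_C\|^2+
\frac{\alpha_{C'}}{\gamma_{C'}}\,\frac{\gamma_C}{\gamma_{C'}}\|M_2\Psi_{C'}\|^2 .
\end{equation}
So, in the weighted space, the Hermitian part of $\mathcal L$ is bounded above by the block diagonal operator $-K_C+\frac12(X_C+Y_C)$, where
\begin{equation}
X_C=\sum_{C\to C'}\frac{\alpha_{C'}}{\alpha_C}M_1^\dagger M_1,\qquad
Y_C=\sum_{C'\to C}\frac{\gamma_{C'}}{\gamma_C}M_2^\dagger M_2 .
\end{equation}

Consider $X_C$ and a future arc with displacement $r$. Its annihilation contributes $A(r)/\kappa(r)$. Motion of its two ends contributes at most $2(A*\kappa)(r)/\kappa(r)$. Creation between its ends splits it into two future arcs, and contributes at most $\Phi(r)/\kappa(r)$ by Eq.~(\ref{Phi}). The total for the arc is at most $\Theta$.

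The last site $x_{2n}$ belongs to no future arc. Its motion contributes at most $6$. Creation after it contributes at most
\begin{equation}
2\sum_y\kappa(y-x_{2n})\sum_{e:\,y+e\ne x_{2n}}P_{y,y+e}\le7\|\kappa\|-\kappa_* ,
\end{equation}
by Eq.~(\ref{star}). The count for $Y_C$ is the same, with past arcs and $x_0$, and with creation and annihilation exchanged. Thus
\begin{equation}\label{load}
\tfrac12(X_C+Y_C)\le n\Theta+6+7\|\kappa\|-\kappa_* .
\end{equation}

We now gain a further $j$ from each of the $6(2n+1)$ pairs $(x_i,e)$.
\begin{itemize}
\item If $x_i+e\in\Lambda\setminus C$, the gain comes from Lemma 1. Restoring the sites of $C$ one at a time shows that $K_{\Lambda\setminus C}$ exceeds $E_0(\Lambda)$ by at least $j$ for each such pair.
\item Otherwise the motion $x_i\to x_i+e$ is forbidden, although we counted it in both $X_C$ and $Y_C$. The site $x_i+e$ cannot be both the past and the future partner of $x_i$. So at least one of the two counted terms is $2/\Theta$ or more, by Eq.~(\ref{harnack}) or because it equals one. Equation (\ref{load}) therefore improves by $1/\Theta\ge j$.
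\end{itemize}
Altogether,
\begin{equation}\label{block}
-K_C+\tfrac12(X_C+Y_C)\le-E_0(\Lambda)-u_\pm+w-n\,(U+12j-\Theta).
\end{equation}
This bounds the growth rate of $\|e^{\beta\mathcal L}\Psi\|$, and Eq.~(\ref{lift}) gives Eq.~(\ref{decay}).

For the last statement, keep the motions within $n=0$ together as one Hermitian operator instead of splitting them. This operator conserves the positions of all unmarked doublons and holes. On each such sector it is $-H_t$ for one dopant on a subset of $\mathbb T$. That is a compression of the one-dopant operator on $\mathbb T$, obtained by freezing spins on the missing sites. So it is at most $w_d$ or $w_h$. For $n\ge1$, the last term of Eq.~(\ref{block}) is at most $-6$, which suffices because $w_d,w_h\ge0$. $\square$

\subsection*{5) The self-consistent weight}

Let $k$ be the smaller root of $12k^2-(U-4)k+1=0$, and define
\begin{equation}\label{constants}
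D=U+12j+12k,\quad B=D-12,\quad Z=\tfrac{20}3-12k-12k^2,\quad o=\frac{12k+18k^2}D .
\end{equation}
Put $q(s)=7s^2-Bs+Z$. At $U=24$ we have $k=0.05159\ldots$, $B=13.0477\ldots$, $Z=6.0155\ldots$, $o=0.0266\ldots$ and $q(0.84)<-0.005$. For $U\ge24$ we have $-0.003<dk/dU<0$ and $-0.002<dj/dU<0$, so $D$ increases while $o$ and $q(0.84)$ decrease. Hence $q$ has real roots, and with $m$ the smaller one,
\begin{equation}\label{ranges}
k<0.052,\qquad D>25,\qquad o<0.027,\qquad m<0.84 .
\end{equation}
We shall also use $jD<1$ and $kD=1+4k+24k^2+12jk<1.3$.

\smallskip\noindent\textbf{Lemma 3.} \emph{There is an admissible weight with $\Theta=U+12j$, $\|\kappa\|\le m$ and $\kappa_*\ge6k$.}

\smallskip\noindent\emph{Proof.} (a) \emph{Reduction.} We look for $F\ge0$ with $F(0)\ge o$ and $F(e)\ge k$ that solves
\begin{equation}\label{hform}
DF=(1+k^2)A+2A*h+(A+\delta)*h*h+\Gamma,\qquad h=F-o\delta .
\end{equation}
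Here $\kappa$ is $F$ with its value at the origin set to zero, and $\Gamma$ is built from $\kappa$. For such a solution $0\le\kappa\le h$, and
\begin{equation}
-2\kappa_*\kappa(r)+A(r)\kappa(r)^2\le-12k\,\kappa(r)+k^2A(r).
\end{equation}
For $r=e$ this follows from $\kappa_*\ge5k+\kappa(e)$ and $(\kappa(e)-k)^2\ge0$; elsewhere it follows from $\kappa_*\ge6k$. So Eq.~(\ref{adm}) holds with $\Theta=D-12k$, as required.

Put $\epsilon=1/(D+2o)\le0.04$ and $\theta=12(1-o)\epsilon\le0.48$. Put $a=(1-o)^2+k^2$, which is at most one because $o>9k^2$. Equation (\ref{hform}) is equivalent to $F=\mathcal F(F)$, where
\begin{equation}\label{map}
\mathcal F(F)=G*\big[aA+(A+\delta)*F*F+(\Gamma+o^2\delta)\big],\qquad
G=\epsilon\sum_{n\ge0}(\theta/6)^nA^n .
\end{equation}

(b) \emph{A convex set.} For $g\ge0$ define the variation
\begin{equation}
V(g)=\max_e\sum_y\big(g(y+e)-g(y)\big)_+ ,
\end{equation}
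and define $V^\circ(g)$ by omitting the bonds at the origin. Both are subadditive, $V^\circ\le V$, and $V(g*g')\le V(g)\|g'\|$ for $g'\ge0$. Moreover $\|\Gamma\|\le6V^\circ(F)^2$.

Table~\ref{tab} lists the values we need. They are obtained by adding the rises along the lattice rows. For example, $A^3$ has the central row $(1,6,15,12,15,6,1)$ and two copies each of $(3,6,15,15,6,3)$, $(3,6,6,6,3)$ and $(1,3,3,1)$. Thus $V(A^3)=18+2(15+6+3)=66$.

\begin{table}[h]
\caption{\label{tab}Values on the shells $|r|^2=0,1,3,4,7,9$, with norms and variations.}
\begin{ruledtabular}
\begin{tabular}{lcccc}
$g$ & shell values & $\|g\|$ & $V$ & $V^\circ$\\ \hline
$A$ & $0,1,0,0,0,0$ & 6 & 4 & 3\\
$A^2$ & $6,2,2,1,0,0$ & 36 & 14 & 10\\
$A^3$ & $12,15,6,6,3,1$ & 216 & 66 & \\
$A+\delta$ & $1,1,0,0,0,0$ & 7 & 3 & \\
$(A+\delta)*A$ & $6,3,2,1,0,0$ & 42 & 16 & \\
$(A+\delta)*A^2$ & $18,17,8,7,3,1$ & 252 & 74 &
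\end{tabular}
\end{ruledtabular}
\end{table}

Define
\begin{equation}
F_0=\frac{2k}DA^2+k\Big(1-\frac4D\Big)A+\frac{18k^2}D\delta ,
\end{equation}
so that $F_0(0)=o$ and $F_0(e)=k$. Let $\mathcal K$ be the compact convex set of functions $F=A*f+\eta$ with $f,\eta\ge0$ and
\begin{equation}\label{set}
F\ge F_0,\qquad\|F\|\le m+o,\qquad\|\eta\|\le0.027,\qquad V^\circ(F)\le\tfrac13 .
\end{equation}
On $\mathcal K$ we have $\|\Gamma\|\le2/3$. We check that $\mathcal F$ preserves the four conditions.

(c) \emph{Lower bound.} At $F=F_0$, the left side of Eq.~(\ref{hform}) is at most the right side with $\Gamma$ omitted. At the origin this follows from $Do=12k+18k^2$. On the shells $3$ and $4$ the term $2A*h$ suffices. On the first shell it is enough that
\begin{equation}
Dk\le1+k^2+4k+\frac{20k}D+17k^2 .
\end{equation}
This is equivalent to $6kD+12jD\le20$, which holds. Since $G\ge0$, it follows that $F\ge F_0$ implies $\mathcal F(F)\ge F_0$.

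Summing the same pointwise inequality gives $q(m_0)>0$ for $m_0=\|F_0\|-o<0.4<B/14$. Hence $m_0<m$. Also $18k^2/D<0.002$ and $V^\circ(F_0)\le3k+20k/D<0.2$. So $F_0\in\mathcal K$, and $\mathcal K$ is not empty.

(d) \emph{Norms.} The norm of $\mathcal F(F)$ increases with $\|F\|$ and $\|\Gamma\|$. When these equal $m+o$ and $2/3$, it equals $m+o$, because Eq.~(\ref{hform}) summed over $r$ is then $q(m)=0$.

Every term of $\mathcal F(F)$ contains a convolution with $A$, except $\epsilon(\Gamma+o^2\delta+\eta*\eta)$. We take this as the new $\eta$. Its norm is at most $0.04\,(2/3+2\cdot0.027^2)<0.027$.

(e) \emph{Variation.} We bound the excess $V^\circ-0.3\|\cdot\|$ of the three terms in Eq.~(\ref{map}). For $n\ge3$ we use $V(A^n)\le\frac{11}{36}6^n$.

The first term has excess at most
\begin{equation}
6a\epsilon\Big[\big(\tfrac12-0.3\big)+\big(\tfrac{10}{36}-0.3\big)\theta+\big(\tfrac{11}{36}-0.3\big)\frac{\theta^2}{1-\theta}\Big]\le1.2\,\epsilon\le0.048 .
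\end{equation}
For the second term, put $s=\|f\|$ and $\zeta=\|\eta\|$. By Table~\ref{tab} its excess is at most
\begin{equation}
\|G\|\big[74s^2+32s\zeta+3\zeta^2-2.1(6s+\zeta)^2\big]\le\frac{0.04}{0.52}\cdot8.125\,\zeta^2<0.0005 .
\end{equation}
The third term has excess at most
\begin{equation}
\big(\tfrac23+o^2\big)\epsilon\Big[0.7+\big(\tfrac23-0.3\big)\theta+\big(\tfrac{14}{36}-0.3\big)\theta^2+\big(\tfrac{11}{36}-0.3\big)\frac{\theta^3}{1-\theta}\Big]<0.0241 ,
\end{equation}
since the bracket is below $0.9$. Therefore
\begin{equation}
V^\circ(\mathcal F(F))<0.3\cdot0.867+0.0726=0.3327<\tfrac13 .
\end{equation}

So the continuous map $\mathcal F$ sends $\mathcal K$ into itself. Brouwer's theorem gives a fixed point, which has the properties required in (a). $\square$

\section{Phase Diagram}

We first locate a region of the Mott phase.

\smallskip\noindent\textbf{Theorem 1.} \emph{Let $U\ge24t$ and $\Delta_0=t\sqrt{B^2-28Z}$, with $B$ and $Z$ from Eq.~(\ref{constants}). For every $\Lambda$ and every allowed integer $Q$,}
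\begin{equation}\label{thm1}
E(|\Lambda|+Q)-E(|\Lambda|)-\frac U2Q\ \ge\ \frac{\Delta_0}2|Q| .
\end{equation}
\emph{In particular $\Delta\ge\Delta_0>\sqrt{U(U-24t)}$.}

\smallskip\noindent\emph{Proof.} For the weight of Lemma 3,
\begin{equation}\label{wbound}
U-2w\ge U-12-14m+12k+12j=B-14m=\Delta_0 .
\end{equation}
Let $|\mu-U/2|<\Delta_0/2$, so that $u_\pm>w$. Apply Eq.~(\ref{identity}) to a ground state $\psi$ of $K$, multiply by $e^{\beta E_0(\Lambda)}$, and let $\beta\to\infty$. Equation (\ref{decay}) gives $Q\psi=0$. Thus $E(|\Lambda|+Q)-\mu Q\ge E(|\Lambda|)$ throughout this interval of $\mu$, which gives Eq.~(\ref{thm1}).

To simplify $\Delta_0$, use $(U-12)k=1-8k+12k^2$ and $(U-12)j=1-16j$. These give
\begin{equation}
\Delta_0^2-U(U-24)=\tfrac{16}3+144k+624k^2+144(j+k)^2-384j .
\end{equation}
We have $k\ge j/(1-8j)$. Hence $k\ge j$ and, by the tangent at $j=1/32$, also $k\ge\frac{16}9j-\frac1{72}$. The right side is therefore at least $\frac{10}3-128j+1200j^2$. This decreases on $[0,1/28]$ and exceeds $0.29$ at $j=1/28$. $\square$

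\smallskip
Every ground state is thus half filled for $|\mu-U/2|<\Delta_0/2$. The zero-temperature density of states vanishes in the same energy interval. No assumption on the spin state or on the neutral spectrum is needed. Table~\ref{tab2} compares the bounds.

\begin{table}[h]
\caption{\label{tab2}Lower bounds on $\Delta/t$, rounded down. The entry at $U=24t$ is $\Delta_0/t$; the other entries in that row use Eq.~(\ref{main}).}
\begin{ruledtabular}
\begin{tabular}{lccccc}
$U/t$ & 24 & 26 & 29 & 30 & 40\\ \hline
Ref.~\cite{Grover} & none & none & 1.0 & 6.0 & 22.2\\
Theorem 1 & 1.3 & 7.2 & 12.0 & 13.4 & 25.2
\end{tabular}
\end{ruledtabular}
\end{table}

Deep in the insulator, the two bounds both behave as $U-12t$. The true gap is larger by an amount of order $t$, because the motion of a hole is frustrated.

\smallskip\noindent\textbf{Theorem 2.} \emph{Let $\Lambda=\mathbb T$ and $U\ge31t$. Then $w_d=6t$, $w_h\le21t/4$, and}
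\begin{equation}\label{thm2}
-\frac{150\,t^2}{U-19t}\ \le\ \Delta-(U-w_d-w_h)\ \le\ C_0\,t\sqrt{t/U},
\end{equation}
\emph{where $C_0$ does not depend on $L$ or $U$.}

\smallskip\noindent\emph{Proof.} (a) \emph{One dopant.} Each of the six directed hops has norm at most one, so $w_d\le6$. Nagaoka's polarized state \cite{Nagaoka}, with one opposite spin at zero momentum, attains this value.

For the hole we use the known fact that a singlet relieves the frustration of a triangle \cite{Haerter,Kim}. On one triangle the one-particle levels of $-H_t$ are $2,-1,-1$. With one hole, $-H_t$ is therefore at most $2-1=1$ in the triplet sector. In the singlet sector it is at most $2$, since the hole has two hops. Each bond lies in two triangles, so on the one-hole space
\begin{equation}
-H_t\le\sum_x1_{\{n_x=0\}}\Big(3+\frac12\sum_{\text{hexagon around }x}P_{yz}\Big).
\end{equation}
The hexagon consists of three stars with two bonds each. By Eq.~(\ref{star}) its sum is at most $9/2$, and so $w_h\le21/4$.

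(b) \emph{Lower bound.} Take the weight of Lemma 3 for the coupling $U'=U-7$, and put $j'=1/(U'+4)$. Then $\Theta=U'+12j'\le U+12j-6$, so the last part of the Proposition applies. The argument of Theorem 1, with Eq.~(\ref{wbound}) at $U'$, gives
\begin{equation}
\Delta\ge U-w_d-w_h-\big[U'-12-\Delta_0(U')\big]-12(j'-j).
\end{equation}
By Theorem 1 the bracket is at most $144/(U'-12)$. Also $12(j'-j)=84/[(U-3)(U+4)]\le6/(U-19)$.

(c) \emph{Upper bound.} We confine the dopant to a region, as in the usual polaron estimate. Take $\mu=U/2$ and a ground state of $K$, which is half filled. Let $\rho_x=\langle(n_x-1)^2\rangle$, with lattice average $\rho$.

The hopping on a bond $xy$ has norm $2$. It has no matrix element between two states in which both sites are singly occupied. Its expectation is therefore at most $4\sqrt{\rho_x+\rho_y}$ in modulus. The polarized state shows that $E_0(\mathbb T)\le0$, so $U\rho/2\le12\sqrt{2\rho}$. The modulus of the bond energy is then at most $192/U$ on average.

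Let $\ell=\min(L,\lceil U^{1/4}\rceil)$, and let $R$ be an $\ell\times\ell$ rhombus. Drop from $K$ all terms that touch $R$; the on-site ones are nonnegative. For some translate of $R$ this gives
\begin{equation}\label{cut}
E_0(\mathbb T\setminus R)\le E_0(\mathbb T)+O(\ell^2/U).
\end{equation}
By Theorem 1 the left side is attained at half filling. It is zero if $R=\mathbb T$.

Next we localize the optimal one-hole state. This is needed only if $\ell<L$. Multiply the state by a function of the hole position that is proportional to $\sin\frac{\pi r_1}{\ell+1}\sin\frac{\pi r_2}{\ell+1}$ on a rhombus and zero outside. Normalize it so that the squares of its translates sum to one. Summing the energies over all translates multiplies the hopping in each direction by $1-O(\ell^{-2})$. Some translate therefore has kinetic energy at most $-w_h+O(\ell^{-2})$ after normalization. Hence $R$ alone carries a one-hole state obeying this bound.

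Take the product of that state with the ground state on $\mathbb T\setminus R$. The bonds between the two regions have zero expectation, so Eq.~(\ref{cut}) gives
\begin{equation}
E(L^2-1)\le E(L^2)-w_h+O(\ell^2/U)+O(U^{-1/2}).
\end{equation}
The same argument bounds $E(L^2+1)$, with $U-w_d$ in place of $-w_h$. Adding the two bounds and using $\ell^2=O(U^{1/2})$ completes the proof. $\square$

\smallskip
In particular $\Delta\ge U-11.25t-O(t^2/U)$. Numerical work gives $w_h\approx4.2t$ \cite{Haerter}. With that input, which we do not prove, Theorem 2 places the large-$U$ gap near $U-10.2t$.

\section{Experimental Protocol}

Consider the setting of Ref.~\cite{Chen}: $^{40}$K atoms in a lattice with $\lambda=1064$ nm and depth $V_0=10E_r$. The single-band formulas used there give
\begin{equation}
\frac Ut=\frac{\sqrt2\,\pi a_s}\lambda\,e^{2\sqrt{V_0/E_r}}\approx0.123\,\frac{a_s}{a_0} ,
\end{equation}
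where $a_s$ is the scattering length and $a_0$ the Bohr radius. Within this description Theorem 1 applies for $a_s\gtrsim195a_0$, whereas Eq.~(\ref{grover}) needs $a_s\gtrsim235a_0$.

One can tune $a_s$ with a Feshbach resonance and record the density against the local chemical potential in a shallow trap. At low temperature the plateau at one atom per site must have width at least $\Delta_0$. Its thermal rounding is also bounded. Equation (\ref{thm1}) gives $K\ge E_0+(\Delta_0/2-|\mu-U/2|)|Q|$ inside the plateau. The Gibbs variational principle gives $\langle K\rangle\le E_0+T|\Lambda|\ln4$. Hence, with $k_B=1$,
\begin{equation}\label{thermal}
\frac{\langle|Q|\rangle}{|\Lambda|}\le\frac{T\ln4}{\Delta_0/2-|\mu-U/2|} .
\end{equation}

\section{Summary}

We have proved that the half-filled triangular Hubbard model has a charge gap above $\sqrt{U(U-24t)}$ for $U\ge24t$. This lowers the rigorous threshold from $28.97t$ and improves the gap bound at every larger coupling. At large $U$ the gap equals $U-6t-w_h$ up to a vanishing error, uniformly in the volume, with $w_h\le21t/4$.

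The threshold $24t$ is a sufficient condition and is still far above the numerical estimates of the transition. We do not determine the order of the transition or test the reentrance reported in Ref.~\cite{Chen}. Our thermal bound (\ref{thermal}) is only linear in $T$, and it remains open to extend the exponential bound of Ref.~\cite{Grover} to the new range of couplings.

\end{document}
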